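\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title{An isoperimetric inequality for the third Dirichlet eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The disk is conjectured to minimize the third Dirichlet eigenvalue among plane sets of given area, that is, $\lambda_3(\Omega)|\Omega|\ge 46.12\dots$ We prove that $\lambda_3(\Omega)|\Omega|\ge 42.5$ for every simply connected $\Omega$. The best bound previously available was P\'olya's constant $12\pi=37.69\dots$ The proof applies the isoperimetric inequality to the level sets of a sphere-valued map of degree at least three, built from two eigenfunctions of an optimal shape.
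\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the third eigenvalue of the Dirichlet Laplacian on an open set $\Omega\subset\R^2$ of finite area,
\[
\lambda_3(\Omega)=\max_{g_1,g_2\in L^2(\Omega)}\ \min\left\{\frac{\int_\Omega|\nabla v|^2}{\int_\Omega v^2}\ :\ v\in H^1_0(\Omega)\setminus\{0\},\ \int_\Omega vg_1=\int_\Omega vg_2=0\right\}.
\]
We look for a lower bound of Rayleigh--Faber--Krahn type. Let $j_{\nu,1}$ be the first positive zero of $J_\nu$ and set $F=\pi j_{0,1}^2=18.168\dots$ With no orthogonality constraint, symmetrization gives $\lambda_1|\Omega|\ge F$. With one constraint, one symmetrizes the two nodal domains separately and is led to a pair of balls. This is how one obtains Krahn's inequality $\lambda_2|\Omega|\ge2F$, the inequality of Freitas and Henrot \cite{FH} for the first twisted eigenvalue, and the nonlinear results of Croce, Henrot and Pisante \cite{CHP} and Nazarov \cite{N}.

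With two constraints this method stops, because a third eigenfunction may have only two nodal domains. Three equal disks, which give $3F=54.50\dots$, are beaten by a single disk, and it is conjectured that
\begin{equation}\label{conj}
\lambda_3(\Omega)|\Omega|\ge\pi j_{1,1}^2=46.12\dots
\end{equation}
(see \cite{H}). Bucur and Henrot \cite{BH} proved that an optimal set exists. The disk is a local minimizer, by the work of Wolf and Keller \cite{WK} and Dai and Zhao \cite{DZ}, and the computations in \cite{O,AF} support \eqref{conj}. Much less is known about explicit global bounds. Krahn's inequality gives $\lambda_3|\Omega|\ge2F=36.33\dots$, which makes no use of the second constraint. Recently Tang and Wang \cite{TW} proved P\'olya's conjecture $\lambda_k|\Omega|>4\pi k$ for bounded simply connected domains. For $k=3$ this gives $37.69\dots$, and we know of no better bound in that class.

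Our result closes more than half of the gap between P\'olya's constant and \eqref{conj}.

\begin{thm}\label{main}
Let $\Omega\subset\R^2$ be an open set of finite area whose connected components are simply connected. Then
\[
\lambda_3(\Omega)\,|\Omega|\ge 42.5 .
\]
\end{thm}

No regularity of $\partial\Omega$ is needed. Domain monotonicity then gives P\'olya's third inequality for sets with any number of holes, provided their total area is not too large.

\begin{cor}\label{holes}
Let $\Omega\subset\R^2$ be bounded and open, and let $\widehat\Omega$ be the union of $\Omega$ and the bounded components of its complement. Then $\lambda_3(\Omega)|\widehat\Omega|\ge42.5$. In particular $\lambda_3(\Omega)|\Omega|>12\pi$ if $|\widehat\Omega\setminus\Omega|\le|\Omega|/8$.
\end{cor}

We do not prove \eqref{conj}. Our constant is $92\%$ of the conjectured one, and Remark \ref{loss} identifies the step where the rest is lost.

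The proof has two steps. In Section \ref{flat} we enlarge the class of simply connected domains to that of flat disks, which may overlap and branch. In this class a minimizer exists, is smooth up to the boundary in conformal coordinates, and solves an overdetermined problem.

In Section \ref{shape} we estimate the area of the minimizer. If its third eigenvalue is multiple, two eigenfunctions combine into a complex one, $\psi$. In a flat coordinate, and with the eigenvalue equal to $1$, the function $g=-2\db\psi/\bar\psi$ satisfies
\[
2|\partial g|=1+|g|^2,\qquad g=\infty\ \text{ on the boundary}.
\]
On the disk $g=(J_2/J_1)e^{3i\theta}$. We show that in general, once $\psi$ is made conformal at one of its zeros, $g$ has degree at least three. This degree takes the place of the missing third nodal domain. If the eigenvalue is simple and the nodal set reaches the boundary, we cut along it until the eigenvalue becomes multiple. If the nodal set stays away from the boundary, the overdetermined condition forces the area to be large.

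Several ingredients come from earlier work. The function $g$ is the Gauss map in the Weierstrass representation of surfaces \cite{K}. Ammari and Qiu \cite{AQ} used the level sets of such a map, of degree one, to prove the Faber--Krahn inequality for Dirac operators; theirs is the closest argument to ours that we know. The determinant in Lemma \ref{det} is a version with boundary of the Pl\"ucker formula of Ferus, Leschke, Pedit and Pinkall \cite{FLPP}. Moving eigenvalues by walls placed on a nodal set is an idea found in \cite{BCM}. Our level set estimates follow Talenti \cite{T} and Payne and Rayner \cite{PR}. The classical results that we use are stated in the Appendix.

\section{The third eigenvalue of a flat disk}\label{flat}

Let $\D$ be the unit disk, with variable $w=re^{i\theta}$, and write $\partial=\partial_w$, $\db=\partial_{\bar w}$. Let $\mathcal B$ be the space of holomorphic functions in $L^2(\D)$, and $P:L^2(\D)\to\mathcal B$ the orthogonal projection. For $h\in\mathcal B\setminus\{0\}$ and $\omega\subset\D$ open, we set
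\[
|\omega|_h=\int_\omega|h|^2,\qquad A(h)=|\D|_h,
\]
and we denote by $\lambda_k(h;\omega)$ the eigenvalues of $-\Delta u=\lambda|h|^2u$, $u\in H^1_0(\omega)$. We write $\lambda_k(h)=\lambda_k(h;\D)$. If $h$ is the derivative of a conformal map of $\D$ onto $\Omega$, then $A(h)=|\Omega|$ and $\lambda_k(h)=\lambda_k(\Omega)$. Here, however, $h$ is allowed to vanish.

Let $B(w,R)$ denote hyperbolic balls, and let $\beta_h=(1-|w|^2)|h|$. Hardy's inequality and the mean value inequality read
\begin{equation}\label{hardy}
\int_\D\frac{f^2}{(1-|w|^2)^2}\le\int_\D|\nabla f|^2\quad(f\in H^1_0(\D)),\qquad \beta_h(w)^2\le C\,|B(w,1)|_h .
\end{equation}
So $\beta_h$ is bounded and tends to $0$ at $\partial\D$. Hence $\int|h|^2f^2$ is a compact form on $H^1_0(\D)$, depending smoothly on $h\in\mathcal B$. The area and the eigenvalues do not change if $h$ is replaced by $(h\circ\phi)\phi'$, with $\phi$ an automorphism of $\D$. Define
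\[
\Lambda=\inf\{\lambda_3(h)A(h):h\in\mathcal B\setminus\{0\}\}.
\]
The choice $h=1$ gives $\Lambda<3F$. We call $h$ a \emph{minimizer} if $\lambda_3(h)=1$ and $A(h)=\Lambda$. From now on, eigenfunctions have eigenvalue $1$ and are real, unless otherwise stated.

\begin{lemma}\label{exist}
A minimizer exists.
\end{lemma}

\begin{proof}
Take $h_n$ with $\lambda_3(h_n)=1$ and $A(h_n)\to\Lambda$. By \eqref{hardy}, the set $K_n=\{\beta_{h_n}\ge1/2\}$ is covered by a bounded number of hyperbolic balls of radius $2$. Along a subsequence we thus find points $p_n^1,\dots,p_n^l$, whose mutual hyperbolic distances tend to infinity, and $R_0$ such that $K_n\subset\bigcup_jB(p_n^j,R_0)$. We may also assume that, after an automorphism moving $p^j_n$ to $0$, the functions $h_n$ converge locally uniformly to some $h^j\ne0$. Then $\sum_jA(h^j)\le\Lambda$.

Fix a large $R>R_0$. For large $n$, choose Lipschitz functions with $\sum_{j=0}^l\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le CR^{-2}(1-|w|^2)^{-2}$, such that for $j\ge1$ the function $\chi_j$ equals $1$ on $B(p_n^j,R)$ and vanishes outside $B(p^j_n,2R)$. Let $f$ lie in the span of the first three eigenfunctions of $h_n$. By \eqref{hardy}, with $\eps=CR^{-2}$,
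\[
\sum_{j=0}^l\int|\nabla(\chi_jf)|^2\le(1+\eps)\int|\nabla f|^2\le(1+\eps)\sum_{j=0}^l\int|h_n|^2(\chi_jf)^2 .
\]
Since $\chi_0=0$ on $K_n$, we also have $\int|h_n|^2(\chi_0f)^2\le\frac14\int|\nabla(\chi_0f)|^2$. So the balls $B(p_n^j,2R)$ have altogether at least three eigenvalues $\le1+\eps$. Letting $n\to\infty$ and then $R\to\infty$, we see that the $h^j$ have altogether at least three eigenvalues $\le1$. Since $\Lambda<3F$, Theorem \ref{iso}(iii) shows that these all belong to a single $h^j$. This $h^j$ is a minimizer.
\end{proof}

We next write the Euler equation, which also gives the regularity.

\begin{thm}\label{euler}
Let $h$ be a minimizer. Then $h$ and its eigenfunctions belong to $C^\infty(\overline\D)$. Moreover, there are eigenfunctions $u_1,\dots,u_l$, not necessarily orthogonal, such that
\begin{equation}\label{over}
\sum_i\int_\D|h|^2u_i^2=A(h),\qquad \sum_i|\nabla u_i|^2=|h|^2\quad\text{on }\partial\D .
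\end{equation}
\end{thm}

\begin{proof}
Every eigenfunction $u$ tends uniformly to $0$ at $\partial\D$. Indeed, $\beta_h$ is bounded, so interior estimates give $u(w)^2\le C\int_{B(w,1)}u^2(1-|\zeta|^2)^{-2}$, and we apply \eqref{hardy}.

Write $A=A(h)$, and let $\Sigma$ be the set of eigenfunctions with $\int|h|^2u^2=1$. Replace $h$ by $h+\eps f$, with $f\in\mathcal B$. The area has derivative $2\Rea\int f\bar h$ at $\eps=0$. The eigenvalues issuing from $1$ have right derivatives at most $-\min_\Sigma2\Rea\int f\bar hu^2$. By minimality, there is no $f$ with $\Rea\int f\bar h(Au^2-1)>0$ for all $u\in\Sigma$. So $0$ lies in the convex hull of the compact, finite-dimensional set $\{P((Au^2-1)h):u\in\Sigma\}$. This gives $\rho=\sum u_i^2$ with $\int\rho|h|^2=A$ and
\begin{equation}\label{EL}
h=P(\rho h).
\end{equation}

We have $P=I-4\partial\Delta^{-1}\db$, where $\Delta^{-1}$ is taken with Dirichlet conditions. So $P$ is bounded on $W^{k,p}(\D)$ for $k\ge0$ and $1<p<\infty$. Fix $p>2$ and split $\rho=\rho_1+\rho_2$, where $\rho_1$ has compact support and $\|\rho_2\|_\infty$ is small. In the equation $h-P(\rho_2h)=P(\rho_1h)$ the right side is bounded, so a Neumann series gives $h\in L^p$.

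Suppose now that $h\in W^{k,p}$ for all $p<\infty$. Then $u_i\in W^{k+2,p}$, and $u_i/(1-|w|^2)\in W^{k+1,p}$ by Hardy's inequality. Cauchy's estimates give $(1-|w|^2)h\in W^{k+1,p}$. Hence $\rho h\in W^{k+1,p}$, and $h\in W^{k+1,p}$ by \eqref{EL}. By induction $h$ is smooth on $\overline\D$, and so are the eigenfunctions.

Finally, let $\chi$ be a holomorphic polynomial. By \eqref{EL}, $\int(1-\rho)\,\partial(\chi|h|^2)=0$. Since $|h|^2\partial\rho=-4\db\sum(\partial u_i)^2$, integration by parts turns this into
\[
\int_{\partial\D}\chi\,\bar w\Big(|h|^2-\sum_i|\nabla u_i|^2\Big)=0 .
\]
The function in parentheses is real, so all its Fourier coefficients vanish.
\end{proof}

\section{The shape optimization problem}\label{shape}

In this section $h$ is a minimizer and $A=A(h)=\Lambda$. We first treat a multiple eigenvalue. The following lemma will give us control of the eigenfunctions on the boundary.

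\begin{lemma}\label{det}
Let $u,v$ be independent eigenfunctions, and let $W=u_rv_{r\theta}-v_ru_{r\theta}$ on $\partial\D$. If $W$ vanishes at some point, then $A\ge14\pi$.
\end{lemma}

\begin{proof}
\emph{A differential inequality.} Where $h\neq0$ we use the flat coordinate $z$ given by $dz=h\,dw$. Thus $\partial_z=h^{-1}\partial$ and $\Delta_zu=-u$. Let $r_0=(u,v)$, and define $r_k\in\C^2$ for all integers $k$ by
\[
2\partial_zr_k=r_{k-1},\qquad 2\partial_{\bar z}r_k=-r_{k+1}.
\]
These relations are consistent because $\Delta_zr_0=-r_0$, and they give $\bar r_k=(-1)^kr_{-k}$. Set
\[
R_k=(r_k,r_{k-1})\in\C^4,\qquad \langle i,j\rangle=\det(R_i,R_0,R_1,R_j),\qquad \mathcal D=\langle-1,2\rangle .
\]
Let $X$ be the matrix with rows $r_1,r_2$, and $Y$ the matrix with rows $r_0,r_1$. Then
\[
\mathcal D=\det\begin{pmatrix}X&Y\\-\bar Y&\bar X\end{pmatrix}\ge0,
\]
as for the complex form of any quaternionic matrix. Differentiating row by row,
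\[
2\partial_z\mathcal D=\langle-2,2\rangle,\qquad2\partial_{\bar z}\mathcal D=-\langle-1,3\rangle,\qquad\Delta_z\mathcal D=-\mathcal D-\langle-2,3\rangle .
\]
We have the Pl\"ucker relation
\[
\langle-2,-1\rangle\langle2,3\rangle-\langle-2,2\rangle\langle-1,3\rangle+\langle-2,3\rangle\langle-1,2\rangle=0 .
\]
Also $\bar R_k=(-1)^kR_{1-k}J$, where $(x,y)J=(y,-x)$, so that $\langle-2,-1\rangle=\overline{\langle2,3\rangle}$. Therefore
\begin{equation}\label{toda}
\mathcal D\Delta_z\mathcal D-|\nabla_z\mathcal D|^2=-\mathcal D^2+|\langle2,3\rangle|^2 .
\end{equation}

The function $T=|h|^6\mathcal D$ extends smoothly to $\overline\D$. To see this, put $p_{ij}=\det(r_i,r_j)$. By Laplace's expansion, $\mathcal D$ is a signed sum of
\[
p_{-1,0}\,p_{0,1},\quad p_{-1,1}^2,\quad p_{-1,2}\,p_{-1,0},\quad p_{0,1}\,p_{-2,1},\quad p_{0,2}\,p_{-2,0},\quad p_{1,2}\,p_{-2,-1}.
\]
The functions $\bar hr_1$, $\bar h^3r_2$, $\bar h^3p_{1,2}$ and their conjugates are smooth. Hence each of the six products becomes smooth when multiplied by $|h|^6$. Since $\log|h|$ is harmonic where $h\ne0$, \eqref{toda} gives
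\begin{equation}\label{sub}
T\ge0,\qquad T\Delta T-|\nabla T|^2\ge-|h|^2T^2\quad\text{in }\D .
\end{equation}

\emph{Boundary values.} Consider an arc of $\partial\D$ on which $h\ne0$. In the coordinate $z$, let $\nu\in\C$ be the outer unit normal, $\kappa$ the curvature, and let a prime denote the arclength derivative. Put $a=\partial_\nu r_0$, $V=\det(a,a')$ and $r_k=\nu^kq_k$. Tangential differentiation gives $q_{k+1}=-2iq_k'+2k\kappa q_k-q_{k-1}$. Hence
\[
q_0=0,\qquad q_1=-a,\qquad q_2=2ia'-2\kappa a,\qquad q_3=4a''+12i\kappa a'+(\text{a multiple of }a),
\]
and $q_{-k}=(-1)^k\bar q_k$. Row reduction yields
\[
\mathcal D=4V^2,\qquad\langle-1,3\rangle=\nu\,(24\kappa V^2-8iVV').
\]
So $\partial_\nu\mathcal D=-\Rea(\bar\nu\langle-1,3\rangle)=-6\kappa\mathcal D$. Since $|h|^3V=W$ and $|h|\kappa=1+\partial_r\log|h|$, we obtain
\begin{equation}\label{flux}
T=4W^2,\qquad\partial_rT=-6T\qquad\text{on }\partial\D .
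\end{equation}
By continuity this holds on the whole circle, because $h$ cannot vanish on an arc.

\emph{Conclusion.} By Theorem \ref{HW}, every nontrivial combination of $u_r$ and $v_r$ vanishes only to finite order at each point of $\partial\D$. Choosing two combinations with different orders, we see that the same is true of $W$. So $W$ has finitely many zeros.

Suppose $W(p)=0$. By \eqref{flux}, $T$ and $\nabla T$ vanish at $p$. Thus $\widetilde T=T/|w-p|^2$ is bounded, and so is its derivative along rays from $p$. It satisfies \eqref{sub}, and $\partial_r\widetilde T=-7\widetilde T$ on $\partial\D\setminus\{p\}$. It follows from \eqref{sub} that $\Delta\log(\widetilde T+\eps)\ge-|h|^2$ for every $\eps>0$. We integrate this over $\D\cap\{|w-p|>\delta\}$ and let $\delta\to0$, which gives
\[
7\int_{\partial\D}\frac{\widetilde T}{\widetilde T+\eps}\le A .
\]
The left side tends to $14\pi$ as $\eps\to0$.
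\end{proof}

We shall need the behaviour of $\db f$ at a point $p\in\D$, for a real or complex eigenfunction $f$. Put $\zeta=w-p$, and let $m\ge0$ be the order of $h$ at $p$. The function $f$ is real analytic and $4\partial\db f=-|h|^2f$. Hence there is a convergent power series $\gamma$ such that
\begin{equation}\label{local}
\db f=\gamma(\bar\zeta)+O(|\zeta|^{2m+1}),\qquad\text{with remainder }O(|\zeta|^{2m+2})\text{ if }f(p)=0 .
\end{equation}

\begin{thm}\label{multiple}
If $\lambda_3(h)$ is a multiple eigenvalue, then $A\ge42.5$.
\end{thm}

\begin{proof}
Suppose $A<42.5$. Let $u,v$ be independent eigenfunctions and $\psi=u+iv$.

\emph{Step 1: normalization of $\psi$.} Since $A<14\pi$, Lemma \ref{det} shows that $W\ne0$. So $\psi_r\ne0$ on $\partial\D$, and its argument is strictly monotone. Exchanging $u$ and $v$ if necessary, we may assume that its winding number is $d\ge1$.

Since $A<3F$, no eigenfunction has three nodal domains. By Theorem \ref{HW}, no real combination of $u$ and $v$ vanishes together with its gradient at a point of $\D$. So the zeros of $\psi$ in $\D$ are nondegenerate. They are finite in number, and their indices $i_p=\pm1$ add up to $d$. Choose a zero $p_0$ of index $+1$. After composing $\psi$ with a real linear map of $\C$ of positive determinant, we may assume that
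\begin{equation}\label{conformal}
\psi(p_0)=\db\psi(p_0)=0 .
\end{equation}
Define
\[
g=-\frac{2\db\psi}{\bar h\bar\psi},\qquad\tau=2\arctan|g|\in[0,\pi].
\]
Then $|g|\to\infty$ at $\partial\D$. Where $h\psi\ne0$, the equation $4\partial\db\psi=-|h|^2\psi$ gives
\begin{equation}\label{gauss}
2\partial g=\frac{h\psi}{\bar\psi}\,(1+|g|^2).
\end{equation}

\emph{Step 2: the degree of $g$.} Let $p\in\D$ be a zero of $h\psi$, let $m_p$ be the order of $h$ at $p$, and put $i_p=0$ if $\psi(p)\ne0$. We claim that $g$ has a limit in $\C\cup\{\infty\}$ at $p$. Moreover, let $n_p$ be the winding number of $g$ around $p$ if this limit is infinite, and $n_p=0$ otherwise. We claim that
\begin{equation}\label{wind}
n_p\le m_p+i_p,\qquad n_{p_0}\le m_{p_0}+i_{p_0}-1 .
\end{equation}
Let $l\in[0,\infty]$ be the order of $\gamma$ at $0$ in \eqref{local}, with $f=\psi$. There are three cases.
\begin{itemize}
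\item If $\psi(p)\neq0$, then either $l<m_p$, the limit is infinite and $n_p=m_p-l$, or the limit is finite.
\item If $\psi(p)=0$ and $l=0$, then the limit is infinite and $n_p=m_p+i_p$.
\item If $\psi(p)=0$ and $l\ge1$, then $\psi=c\zeta+O(|\zeta|^2)$ with $c\neq0$, so $i_p=1$. Either $l\le m_p$, the limit is infinite and $n_p=m_p+1-l$, or the limit is finite. In both situations $n_p\le m_p$.
\end{itemize}
By \eqref{conformal}, the point $p_0$ falls under the last case. This proves the claims.

Thus $\tau$ is continuous, and the sets $\omega_t=\{\tau<t\}$, $0<t<\pi$, are relatively compact in $\D$. For almost every $t$, the set $\partial\omega_t$ consists of smooth curves on which $h\psi\ne0$ and $\nabla\tau\ne0$. Let $n(t)$ be the total winding number of $g$ along $\partial\omega_t$.

Take a circle $|w|=r$, close to $\partial\D$, on which $h\ne0$. Along it $\psi$ winds $d$ times. The function $\db\psi$ winds $d+1$ times, because $2\db\psi=w\psi_r$ on $\partial\D$. So $g$ winds $2d+1+\sum m_p$ times, the sum being over the points inside the circle. Between $\partial\omega_t$ and this circle $g$ does not vanish. Hence, by \eqref{wind},
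\begin{equation}\label{three}
n(t)=2d+1+\sum m_p-\sum n_p\ge d+2\ge3 .
\end{equation}

\emph{Step 3: the level sets of $\tau$.} Let $N\in\C$ be the outer unit normal of $\partial\omega_t$ and $s$ its Euclidean arclength. By \eqref{gauss},
\[
\frac{|\nabla\tau|}{\sin t}+\partial_s\arg g=\Rea\Big(N\,\frac{2\partial g}{g}\Big)\le\frac{2|h|}{\sin t}\qquad\text{on }\partial\omega_t .
\]
Set $L(t)=\int_{\partial\omega_t}|h|$. Integrating and using \eqref{three}, we get
\[
\int_{\partial\omega_t}|\nabla\tau|\le2L(t)-6\pi\sin t .
\]
Define $R(t)\ge0$ by $|\omega_t|_h=\pi R(t)^2$. For every $c>0$ we have $|h|^2/|\nabla\tau|\ge2c|h|-c^2|\nabla\tau|$. So the coarea formula gives, for almost every $t$,
\begin{equation}\label{key}
\pi(R^2)'\ge2c(1-c)L+6\pi c^2\sin t .
\end{equation}
If $c\le1$ we may insert the isoperimetric inequality $L\ge2\pi R$ of Theorem \ref{iso}:
\begin{equation}\label{ode}
(R^2)'\ge4c(1-c)R+6c^2\sin t\qquad(0<c\le1).
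\end{equation}

\emph{Step 4: integration.} Let $\delta=\arccos\frac13$ and $t_0=\pi-\delta$. The function $R^2$ is nondecreasing, so \eqref{ode} with $c=1$ gives $R(t_0)^2\ge6(1-\cos t_0)=8$. For $t=t_0+\delta x$ with $0\le x<1$, choose
\[
c(t)=\frac1{1+x},\qquad R_*(t)=2\sqrt2+\delta\log(1+x).
\]
Then $R_*'=c$, and $(1-x)R_*\le3\sin t$ by Lemma \ref{calc}. This is the same as
\[
(R_*^2)'\le4c(1-c)R_*+6c^2\sin t .
\]
Since $R(t_0)\ge R_*(t_0)$, Gronwall's lemma gives $R\ge R_*$ on $[t_0,\pi)$. Hence
\[
A\ge\pi\big(2\sqrt2+\delta\log2\big)^2=42.58\dots,
\]
a contradiction.
\end{proof}

We turn to a simple eigenvalue. There are two cases, according to whether the normal derivative of the eigenfunction has a zero.

\begin{lemma}\label{slit}
Suppose that $\lambda_3(h)$ is simple, with eigenfunction $u$, and that $u_r$ vanishes at some $p\in\partial\D$. Then there is a minimizer whose third eigenvalue is multiple.
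\end{lemma}

\begin{proof}
By Theorem \ref{HW}, the nodal set of $u$ is a finite graph with no endpoint in $\D$, and one of its arcs enters $\D$ from $p$. Follow the graph from $p$ until the path first meets itself or $\partial\D$. Call this path $\Gamma:[0,1]\to\overline\D$, and set $\D_t=\D\setminus\Gamma([0,t])$.

We have $|\D_t|_h=A$ for all $t$. The set $\D_t$ is a simply connected domain for $t<1$, while $\D_1$ is disconnected. The function $u$ is an eigenfunction on every component of every $\D_t$. By Theorem \ref{sverak}, the eigenvalues $\lambda_k(h;\D_t)$ are continuous in $t\in[0,1]$. So $\lambda_3(h;\D_t)$ stays equal to $1$ as long as the eigenvalue $1$ is simple.

If it were simple for all $t<1$, we would have $\lambda_3(h;\D_1)=1$, and Theorem \ref{iso}(iii) would give $A\ge3F$. Hence there is $t<1$ for which $\lambda_3(h;\D_t)=1$ is multiple. If $\phi$ maps $\D$ conformally onto $\D_t$, then $(h\circ\phi)\phi'$ is the required minimizer.
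\end{proof}

\begin{thm}\label{closed}
Suppose that $\lambda_3(h)$ is simple, with eigenfunction $u$, and that $u_r\ne0$ on $\partial\D$. Then $A\ge42.5$.
\end{thm}

\begin{proof}
Suppose $A<42.5$. By \eqref{over} we can normalize $u$ so that
\[
\int_\D|h|^2u^2=A,\qquad u_r=|h|>0\quad\text{on }\partial\D .
\]
Let $\omega_\pm=\{\pm u>0\}$. Both sets are nonempty, since $u$ is orthogonal to the first eigenfunction. By Theorem \ref{iso}, $|\omega_+|_h\ge F>18.16$, and hence $|\omega_-|_h<24.34$. Put
\[
a=\int_{\omega_+}|h|^2u^2,\qquad S_\pm=\int_{\omega_\pm}|h|^2|u| .
\]
We shall obtain incompatible upper and lower bounds for $a$.

\emph{Step 1: $a<2.1$.} For $t\ge0$ let $\mu_\pm(t)=|\{\pm u>t\}|_h$ and $\Phi_\pm(t)=\int_{\{\pm u>t\}}|h|^2|u|$. For almost every $t$ we have $\Phi_\pm(t)=\int_{\{\pm u=t\}}|\nabla u|$. The coarea formula, the Cauchy--Schwarz inequality and the isoperimetric inequality therefore give
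\begin{equation}\label{tal}
-\mu_\pm'\,\Phi_\pm\ge4\pi\mu_\pm .
\end{equation}
Since $\Phi_+'=t\mu_+'$, this implies $-\Phi_+\Phi_+'\ge4\pi t\mu_+$. Integrating, we get the Payne--Rayner inequality $S_+^2\ge4\pi a$. The divergence theorem gives $S_--S_+=\int_{\partial\D}|h|\ge\sqrt{4\pi A}$. Thus
\begin{equation}\label{lowS}
S_-^2\ge4\pi\big(\sqrt A+\sqrt a\big)^2 .
\end{equation}

On the other hand $\Phi_-\le S_-$, so \eqref{tal} gives $\mu_-(t)\le24.34\,e^{-kt}$ with $k=4\pi/S_-$. Let $M=k^{-1}\log2$. Since $A-a=2\int t\mu_-\,dt$ and $S_-=\int\mu_-\,dt$,
\begin{align*}
A-a&\ge2MS_--2\int_0^M(M-t)\mu_-(t)\,dt\\
&\ge\frac{S_-^2}{8\pi^2}\Big(4\pi\log2-24.34\big(\log2-\tfrac12\big)\Big)\ge\frac{S_-^2}{19.7}.
\end{align*}
Together with \eqref{lowS} this yields
\[
\sqrt{a/A}\le\frac{19.7-4\pi}{19.7+4\pi}<0.222,
\]
and so $a<2.1$.

\emph{Step 2: $a>2.3$.} Let $Q=u^2+|\nabla u|^2/|h|^2$. Then $Q=1$ on $\partial\D$ and
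\begin{equation}\label{2a}
\int_{\omega_+}|h|^2Q=2a .
\end{equation}
By \eqref{local}, $Q$ is continuous from $\overline\D$ to $[0,\infty]$. It is smooth and positive outside a finite subset of $\D$.

We repeat the computation of Lemma \ref{det} with $r_0=u$ and with the $2\times2$ determinants $\det(R_i,R_j)$. Now $\det(R_0,R_1)=Q$, and we find
\[
Q\Delta_zQ-|\nabla_zQ|^2=-Q^2+|r_1^2-r_0r_2|^2,\qquad\partial_\nu Q=-2\kappa Q\ \text{ on the boundary}.
\]
The function $T_1=|h|^2Q$ is smooth and has finitely many zeros, none of them on $\partial\D$. Hence $\sigma=\Delta\log T_1+|h|^2$ is a nonnegative measure. Since $\partial_r\log T_1=-2$ on $\partial\D$, its mass is $A-4\pi<30$. As $\log|h|$ is subharmonic,
\[
\Delta\log Q\le\sigma-|h|^2 .
\]

For $t<0$ let $\mu(t)=|\{\log Q<t\}|_h$. The set $\{\log Q<t\}$ is relatively compact in $\D$. Integrating the last inequality over it, we get for almost every $t<0$
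\[
\int_{\{\log Q=t\}}|\nabla\log Q|\le30-\mu(t).
\]
In particular $\mu\le30$, and as in \eqref{tal} we obtain $\mu'\,(30-\mu)\ge4\pi\mu$. The function
\[
\Theta(x)=\frac1{4\pi}\Big(30\log\frac x{30}+30-x\Big)
\]
is increasing and nonpositive on $(0,30]$, and $(\Theta\circ\mu)'\ge1$ almost everywhere on $\{\mu>0\}$. Integrating from $t$ to $0$ gives $\Theta(\mu(t))\le t$ on that set. In other words,
\[
\big|\{Q<e^{\Theta(x)}\}\big|_h\le x\qquad(0<x<30).
\]
Since $|\omega_+|_h>18$, \eqref{2a} yields
\[
2a\ge\int_0^{18}e^{\Theta(x)}\,dx\ge3\sum_{j=1}^5e^{\Theta(3j)}>3\,(0.03+0.14+0.29+0.46+0.63)=4.65 .
\]
This contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a minimizer, given by Lemma \ref{exist}. By Lemma \ref{slit} we may assume that it satisfies the hypotheses of Theorem \ref{multiple} or of Theorem \ref{closed}. Hence $\Lambda\ge42.5$. By the Riemann mapping theorem, this proves the result for connected $\Omega$.

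In general, if some component of $\Omega$ has three eigenvalues $\le\lambda_3(\Omega)$, we apply the result to that component. Otherwise Theorem \ref{iso}(iii), after scaling, gives $\lambda_3(\Omega)|\Omega|\ge3F>42.5$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{holes}]
The set $\widehat\Omega$ is open and its complement in the Riemann sphere is connected. So its components are simply connected, and Theorem \ref{main} applies to it. It remains to note that $\lambda_3(\Omega)\ge\lambda_3(\widehat\Omega)$ and $\frac89\cdot42.5>12\pi$.
\end{proof}

\begin{rem}\label{loss}
For the disk of radius $j_{1,1}$ and $\psi=J_1(|z|)e^{i\arg z}$, the sets $\omega_t$ are disks and $n(t)=3$. Inequality \eqref{key} is then an equality for every $t$, with $c=R'(t)$. If we could use \eqref{ode} with this choice of $c$, Step 4 of the proof of Theorem \ref{multiple} would give the constant $\pi j_{1,1}^2$. But $R'$ decreases from $2$ to $1/2$. For small $t$ we have $c>1$, so the coefficient of $L$ in \eqref{key} is negative and the isoperimetric inequality is of no help. Reaching \eqref{conj} in this way would require further information on the inner level sets of $g$. Holes raise a separate difficulty, since they can lower the degree in \eqref{three}.
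\end{rem}

\section{Appendix}

We collect the classical results used above. Part (i) of the first one is Carleman's inequality \cite{C}, applied to each component of $\omega$ with its holes filled. Part (ii) follows from (i) by Schwarz symmetrization, exactly as in the plane; see \cite{B,H}. Part (iii) is immediate from (ii).

\begin{thm}\label{iso}
Let $h\in\mathcal B\setminus\{0\}$ and let $\omega\subset\D$ be open.
\begin{enumerate}
\item[(i)] If $\overline\omega\subset\D$ and $\partial\omega$ is smooth, then $\big(\int_{\partial\omega}|h|\big)^2\ge4\pi|\omega|_h$. The same holds for $\omega=\D$ if $h$ is continuous on $\overline\D$.
\item[(ii)] $\lambda_1(h;\omega)|\omega|_h\ge F$ and $\lambda_2(h;\omega)|\omega|_h\ge2F$.
\item[(iii)] Suppose that two or more pairs $(h,\omega)$ each have an eigenvalue $\le1$, and that altogether they have at least three such eigenvalues. Then the sum of their areas is at least $3F$.
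\end{enumerate}
\end{thm}

The local structure of nodal sets is described by the theorem of Hartman and Wintner \cite{HW}.

\begin{thm}\label{HW}
Let $f\not\equiv0$ be a real solution of $\Delta f+Vf=0$ near $p$, with $V$ bounded and $f(p)=0$. Then $f=\Rea\big(c(w-p)^n\big)+o(|w-p|^n)$ for some $c\ne0$ and $n\ge1$, and this expansion can be differentiated once. Near $p$ the nodal set consists of $2n$ arcs issuing from $p$, which separate sectors of alternating signs.
\end{thm}

When $h$ is bounded, this applies also at points of $\partial\D$, after an odd reflection in the circle. At an interior zero with $n\ge2$, the Jordan curve theorem shows that $f$ has at least three nodal domains: if two positive sectors belong to the same domain, they separate two negative ones.

The next statement is a consequence of \v Sver\'ak's theorem \cite{S}; see also \cite{H}.

\begin{thm}\label{sverak}
Let $h\in\mathcal B\setminus\{0\}$ be bounded, and let $\omega_n,\omega\subset\D$ be nonempty open sets. If the sets $\overline\D\setminus\omega_n$ are connected and converge to $\overline\D\setminus\omega$ in the Hausdorff distance, then $\lambda_k(h;\omega_n)\to\lambda_k(h;\omega)$ for every $k$.
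\end{thm}

We end with the elementary inequality used in the proof of Theorem \ref{multiple}, where $y=1-x$.

\begin{lemma}\label{calc}
Let $\delta=\arccos\frac13=1.23095\dots$ For $0\le y\le1$,
\[
y\big(2\sqrt2+\delta\log(2-y)\big)\le3\sin(\delta y).
\]
\end{lemma}

\begin{proof}
The functions $f_1(y)=3\sin(\delta y)/y$ and $f_2(y)=2\sqrt2+\delta\log(2-y)$ are concave on $[0,1]$. We have
\[
f_1(0)=3\delta>3.69>f_2(0),\qquad f_1(1)=2\sqrt2=f_2(1),\qquad f_1(3/5)>3.36 .
\]
The tangent lines to $f_2$ at $0$ and at $1$ are both below $3.33$ at $y=3/5$. By concavity, $f_1$ lies above the first line on $[0,3/5]$ and above the second on $[3/5,1]$. Both lines lie above $f_2$.
\end{proof}

\end{document}
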